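# Exact Moderate Deviation Asymptotics for Classical-Quantum Channels and Quantum Hypothesis Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal error probability of a classical-quantum channel, up to a factor $1+o(1)$, when the rate tends to capacity more slowly than $1/\sqrt n$. Earlier work identified only the leading term of its logarithm. The answer is a Gaussian tail determined by the reliability function, after a rate shift of $(\log n)/2n$ for nonsingular channels and no shift for singular ones. When the gap to capacity is $o(1/\log n)$, the result covers every channel with positive dispersion. Our bounds are uniform over an interval of rates below capacity, so they also give the exact polynomial prefactor at fixed rates in that interval. The main tools are a one-shot coding bound derived from semidefinite duality and a minimax choice of reference states in the converse. We prove the corresponding result for quantum hypothesis testing.

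## 1. Introduction

Let $\epsilon^*(n,R)$ be the least average error of a code of length $n$ and rate $R$ over a channel with capacity $C$ and dispersion $V>0$. This quantity is usually studied in three regimes, according to whether the error is large, small or medium.

In the *large error* regime the error $\epsilon$ is fixed. The largest code size then satisfies
$$\log M^*(n,\epsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\epsilon)+O(\log n),\qquad \epsilon<\tfrac12,$$
for classical [1] and classical-quantum (c-q) channels [2], where $\Phi$ is the standard normal distribution function. The logarithmic term was found recently for quantum hypothesis testing [3, 4]. For c-q channels whose optimal inputs all have the same dispersion, Baghali Khanian *et al.* [5] showed that it is $\frac12\log n$ in the nonsingular case and zero in the singular case.

In the *small error* regime the rate is fixed. Above the critical rate, the exponent $E(R)$ of a c-q channel is known [6, 7, 8]. Cheng and Liu [9] proved $\epsilon^*(n,R)\le1.102\,e^{-nE(R)}$, while the converse of [10] has a polynomially small prefactor. For classical channels, the exact order of the prefactor is known under symmetry [11]. Nakiboğlu [12] proved the corresponding converse under weaker symmetry hypotheses and for constant composition codes.

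The *medium error* regime, studied classically in [13, 14], concerns rates $C-a_n$ with
$$a_n\to0,\qquad a_n\sqrt n\to+\infty.\tag{1.1}$$
Cheng and Hsieh [15], and independently Chubb, Tan and Tomamichel [16], proved for c-q channels that
$$\epsilon^*(n,C-a_n)=\exp\Big\{-\frac{na_n^2}{2V}+o(na_n^2)\Big\}.\tag{1.2}$$
This leaves a factor $e^{o(na_n^2)}$ undetermined. For classical nonsingular channels, Yavas, Kostina and Effros [17] bounded the next term of the expansion.

Our main result removes the undetermined factor. For every sequence satisfying (1.1),
$$\epsilon^*(n,C-a_n)=(1+o(1))\sqrt{\frac{V}{2\pi na_n^2}}\;n^{-\kappa s_n/2}\,e^{-nE(C-a_n)},\qquad s_n:=-E'(C-a_n).\tag{1.3}$$
Here $\kappa=1$ for nonsingular channels and $\kappa=0$ for singular ones. If $a_n\log n\to0$, then $n^{-s_n/2}\to1$, and (1.3) holds for every channel with $V>0$. We assume no symmetry, constant composition, uniqueness of the optimal input, or non-lattice condition. To our knowledge, (1.3) is new in this generality even for classical channels. Table 1 compares the three regimes.

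| Regime | Known for c-q channels | This paper |
|---|---|---|
| Large error | $\log M^*$ up to $O(1)$ at fixed $\epsilon$ [5] | The same precision uniformly down to $\epsilon=e^{-cn}$, for regular channels |
| Medium error | $\epsilon^*$ up to a factor $e^{o(na_n^2)}$ [15, 16] | $\epsilon^*$ up to a factor $1+o(1)$ |
| Small error | $\epsilon^*$ up to a polynomial factor [9, 10] | $\epsilon^*$ up to a constant factor, at rates near capacity |

*Table 1. Results for singular and nonsingular channels. The terms are defined in Section 2.2.*

For achievability, we bound the dual program of state discrimination by a Bonferroni-type inequality at each spectral level. The integration over levels is related in spirit to the integral measurements used in [9, 5]. One of our estimates uses the spectral shift of Grootveld and Wilde [4], which we apply under an exponential tilt. For the converse, we combine Tomamichel and Tan's weighted net of output states [18] with a minimax argument over Rényi orders.

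Section 2 fixes notation. Section 3 treats channel coding, Section 4 treats hypothesis testing, and Section 5 concludes. The supporting propositions are proved in the appendices.

## 2. Preliminaries and Notation

Alphabets are finite, Hilbert spaces are finite-dimensional, and logarithms are natural. Powers and logarithms of a positive operator $A$ are taken on its support, whose projection is $A^0$. Braces such as $\{A\le B\}$ denote spectral projections, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Unless stated otherwise, the positive constants $K,c$ depend only on the channel or the pair of states. They may change from line to line. We write $f\asymp g$ for $cg\le f\le Kg$.

### 2.1. Quantum Hypothesis Testing and Channel Coding

Let $\widehat\alpha_\mu(\rho\|\sigma)$ be the minimum of $\operatorname{Tr}\rho(1-Q)$ over $0\le Q\le1$ with $\operatorname{Tr}\sigma Q\le\mu$.

Consider a state $\rho=\sum_i\lambda_i|v_i\rangle\langle v_i|$ and an operator $G=\sum_jg_j|e_j\rangle\langle e_j|\ge0$. Every $0\le Q\le1$ satisfies
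$$\operatorname{Tr}\rho(1-Q)+\operatorname{Tr}GQ\ \ge\ H(\rho,G):=\sum_{i,j:\,\lambda_i>0}\frac{\lambda_ig_j}{\lambda_i+g_j}|\langle e_j|v_i\rangle|^2.\tag{2.1}$$
Indeed, the left side is at least $\sum_{i,j}\big(\lambda_i|\langle e_j|(1-Q)|v_i\rangle|^2+g_j|\langle e_j|Q|v_i\rangle|^2\big)$, and one minimizes each term. This is the Nussbaum–Szkoła argument [19] in the harmonic-mean form of [3].

For a state $\sigma=\sum_j\mu_j|e_j\rangle\langle e_j|>0$, the *Nussbaum–Szkoła variable* $Z$ of $(\rho,\sigma)$ equals $\log(\lambda_i/\mu_j)$ with probability $\lambda_i|\langle e_j|v_i\rangle|^2$. For product states it is a sum of independent terms. Note that $H(\rho,e^\gamma\sigma)=\mathbb E(1+e^{Z-\gamma})^{-1}$.

A c-q channel $\mathscr W$ maps $x\in\mathcal X$ to a state $W_x$, and we may assume $\sum_xW_x>0$. A code of size $M$ consists of $M$ words $x^n$, with outputs $W_{x^n}=W_{x_1}\otimes\dots\otimes W_{x_n}$, and a POVM $(Q_m)_{m=1}^M$. We write $\epsilon^*(n,R)$ for the least average error at size $\lceil e^{nR}\rceil$, and $M^*(n,\epsilon)$ for the largest size with average error at most $\epsilon$.

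### 2.2. Information Quantities

The mean and variance of $Z$ are the relative entropy $D(\rho\|\sigma)$ and its variance $V(\rho\|\sigma)$. The Petz divergence is
$$D_{1-t}(\rho\|\sigma)=-\tfrac1t\log\operatorname{Tr}\rho^{1-t}\sigma^t=-\tfrac1t\log\mathbb Ee^{-tZ}.$$
For an input distribution $P$, put $D(\mathscr W\|\sigma|P)=\sum_xP(x)D(W_x\|\sigma)$, and likewise for $V$ and $D_{1-t}$. Put $P\mathscr W=\sum_xP(x)W_x$ and $I(P)=D(\mathscr W\|P\mathscr W|P)$.

Let $\mathscr P^\star$ be the set of maximizers of $I$, whose maximum is $C$. All $P\in\mathscr P^\star$ have the same output $\sigma^\star>0$. Moreover $D(W_x\|\sigma^\star)\le C$, with equality on the support of any such $P$ [20]. The dispersion is
$$V=\min_{P\in\mathscr P^\star}V(\mathscr W\|\sigma^\star|P),$$
and $\mathscr P_V$ is the set of minimizers. **We assume $V>0$ throughout.**

#### 2.2.1. Auxiliary function and error exponent

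The parameters $s$ and $t$ are always related by $t=s/(1+s)$. Define
$$\tau_{s,P}=\sum_xP(x)W_x^{1-t},\qquad E_0(s,P)=-\log\operatorname{Tr}\tau_{s,P}^{1+s},\qquad \sigma_{s,P}=e^{E_0(s,P)}\tau_{s,P}^{1+s},$$
$$E_0(s)=\max_PE_0(s,P),\qquad E(R)=\max_{0\le s\le1}\{E_0(s)-sR\}.$$

**Proposition 1** (Error exponent near capacity). *There are $s_0>0$ and maximizers $P_s$ of $E_0(s,\cdot)$, for $0<s\le s_0$, such that the following hold with $\sigma_s:=\sigma_{s,P_s}$.*

*(a) As $s\downarrow0$, $P_s$ tends to some $P_0\in\mathscr P_V$ and $\sigma_s\to\sigma^\star$. The map $s\mapsto\sigma_s$ is Lipschitz.*

*(b) $E_0(0)=0$, $E_0'(0)=C$ and $E_0''(s)=-V+O(s)$.*

*(c) $D_{1-t}(W_x\|\sigma_s)\le E_0(s)/s$ for every $x$.*

*(d) For $R<C$ close to $C$, $E(R)$ is attained at the unique $s=s(R)\in(0,s_0)$ with $E_0'(s)=R$. The function $s(R)=-E'(R)$ is Lipschitz. As $R\uparrow C$, $s(R)\sim(C-R)/V$ and $E(R)\sim(C-R)^2/2V$.*

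The proof is in Appendix A.1.

Following [5], which extends the classical notion of [21], a set of letters is *singular* if some $L>0$ satisfies $W_x=LW_x^0$ for all its members. We call the channel:

- *singular* if $\mathcal X$ is singular;
- *nonsingular* if no $P\in\mathscr P_V$ has singular support;
- *regular* if either every $P\in\mathscr P_V$ uses a letter with $[W_x,\sigma^\star]\ne0$, or $\sigma_s$ commutes with every $W_x$ for all small $s$.

Pure-state channels are singular, and channels with full-rank outputs are nonsingular. Every binary-input channel is one or the other. Classical, pure-state and binary-input channels are all regular. Regularity affects only the size of our remainder term.

#### 2.2.2. Tail estimates

For a blocklength $n$ and an exponent $E>0$, write
$$q=\Phi\big(-\sqrt{2nE}\big),\qquad\eta=\sqrt E+n^{-1/2},\qquad\delta=n^{-1/2}e^{-nE}.\tag{2.2}$$
The Gaussian tail bounds give $\delta\asymp\eta q$.

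**Proposition 2** (Uniform tail estimates). *Let $Z$ be a sum of $n$ independent variables bounded by $1/c_0$ in absolute value, with $\operatorname{Var}Z\ge c_0n$. Put $\Lambda(t)=\frac1n\log\mathbb Ee^{-tZ}$ and fix $t_0\in(0,\frac1{20}]$. With constants depending only on $c_0$ and $t_0$, we have $\Lambda''\asymp1$ on $[0,1]$ and the following.*

*(a) For $t\in[0,1]$ and real $\gamma,v$,*
$$\Pr\{v\le Z-\gamma\le v+1\}\le Ke^{tv}n^{-1/2}\,\mathbb Ee^{-t(Z-\gamma)}.$$

*(b) For $0<E\le c$, the maximum $\zeta=\max_{0<t\le t_0}(-\Lambda(t)-E)/t$ is attained at an interior point $t\asymp\sqrt E$. Moreover,*
$$\Pr\{Z\le n\zeta\}=q+O(\delta),\qquad\mathbb E\big(1-e^{(Z-n\zeta)/2}\big)_+\ge q-K\delta.$$

The proof is in Appendix A.2.

## 3. Exact Moderate Deviations for Classical-Quantum Channels

There are $R_0<C$ and $n_0$, depending only on the channel, such that the next two theorems hold for all $R\in[R_0,C)$ and $n\ge n_0$. The quantities (2.2) are evaluated at $E=E(R)$.

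**Theorem 3** (Achievability). *Let $\kappa=0$, or let $\kappa=1$ and the channel be nonsingular. Then*
$$\epsilon^*\Big(n,R+\kappa\frac{\log n}{2n}\Big)\le\big(1+K\eta\log^2(1/\eta)\big)\,\Phi\Big(-\sqrt{2nE(R)}\Big).$$
*For regular channels the factor $\log^2(1/\eta)$ can be omitted.*

**Theorem 4** (Converse). *Let $\kappa=1$, or let $\kappa=0$ and the channel be singular. Every code of size $M\ge n^{\kappa/2}e^{nR}$ has average error at least*
$$(1-K\eta)\,\Phi\Big(-\sqrt{2nE(R)}\Big).$$

**Corollary 5.** *Let the channel be singular ($\kappa=0$) or nonsingular ($\kappa=1$).*

*(a) Equation (1.3) holds under (1.1). If $a_n\log n\to0$, it also holds for channels of neither kind.*

*(b) For fixed $R\in(R_0,C)$,*
$$\epsilon^*(n,R)=\Theta\big(n^{-(1+\kappa|E'(R)|)/2}e^{-nE(R)}\big).$$

*(c) Suppose the channel is also regular, and fix $\epsilon_0<\frac12$. Uniformly for $e^{-cn}\le\epsilon\le\epsilon_0$,*
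$$\log M^*(n,\epsilon)=nE^{-1}\Big(\frac{\Phi^{-1}(\epsilon)^2}{2n}\Big)+\frac\kappa2\log n+O(1).$$

*Proof.* Choose $R_0$ and $n_0$ so that $K\eta\le\frac12$. By Proposition 1(d),
$$nE\Big(R-\kappa\frac{\log n}{2n}\Big)=nE(R)+\frac\kappa2s(R)\log n+O\Big(\frac{\log^2n}n\Big).$$
Apply both theorems at the shifted rate and use $\Phi(-y)\sim e^{-y^2/2}/(y\sqrt{2\pi})$. This gives (1.3) and (b). For an arbitrary channel, it gives the upper bound in (1.3) with $\kappa=0$ and the lower bound with $\kappa=1$. These agree when $a_n\log n\to0$.

For (c), note that $\frac{d}{dR}\log q\asymp n\eta$. Changing $R$ by a large constant times $1/n$ therefore absorbs the factors $1\pm K\eta$. ∎

*Remark.* Taking logarithms in (1.3) recovers (1.2). In general $E(C-a_n)$ cannot be replaced by $a_n^2/2V$ in (1.3), because the difference contributes a term of order $na_n^3$ to the exponent.

### 3.1. Proof of Achievability: Theorem 3

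We begin with a one-shot bound. Let $\rho$ be a random state with finitely many values, and let $G>0$ be fixed. For $r>0$ and $\theta\in[0,1]$, define
$$S=\rho/r,\qquad Y=G/r,\qquad\Pi=(1+Y)^{-1},\qquad\bar\Pi=1-\Pi,$$
$$U_\theta=\big(\Pi+\theta\bar\Pi+S^{-1}+S^{-2}\big)^{-1}.$$
In $U_\theta$, the bracket is compressed to the support of $\rho$ and inverted there.

For a random operator family $A$ indexed by $r$, write $\langle A\rangle=\mathbb E\int_0^\infty\operatorname{Tr}A\,dr$. For deterministic Hermitian families, write
$$(A,A')=\int_0^\infty\operatorname{Tr}[A\Pi A'\Pi]\,dr,\qquad\|A\|_\Pi^2=(A,A).$$
This inner product is non-negative on positive families, so the norm is monotone on them.

**Proposition 6** (A one-shot bound). *(a) Among the values of $\rho$ one can choose $M$ codewords whose optimal average decoding error is at most*
$$\mathbb EH(\rho,G)+9\langle U_\theta\Pi\bar\Pi\rangle+6\theta\langle U_\theta\bar\Pi\rangle+3(M-1)\|\mathbb EU_\theta\|_\Pi^2.\tag{3.1}$$
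*(b) For deterministic $\rho$,*
$$\min_{0\le Q\le1}\{\operatorname{Tr}\rho(1-Q)+\operatorname{Tr}GQ\}\le H(\rho,G)+9\langle U_0\Pi\bar\Pi\rangle.$$

The proof is in Appendix B. The leading term is the converse quantity (2.1) with coefficient one. It remains to show that the other terms are of lower order.

Take $\rho=W_{X^n}$ with $X^n\sim P^n$, and $G=e^\gamma\sigma^{\otimes n}$. Given $X^n$, let $Z$ be the Nussbaum–Szkoła variable of $(\rho,\sigma^{\otimes n})$. Fix $t\in(0,\frac1{20}]$. For integers $j\ge0$, put
$$\phi_j(v)=e^{tv}\min\{e^v,1,2^je^{-v}\},\qquad m_j=(j+1)2^{jt},$$
$$F_j=S^{1-t}\phi_j(\log S)=\min\{S^2,S,2^j\}.$$
Then $\|\phi_j\|_1+\|\phi_j\|_\infty\le Km_j$. Since $\Pi+\theta\bar\Pi\ge\theta$, we have $U_{2^{-j}}\le F_j$. The increments
$$\Delta_0=U_1,\qquad\Delta_j=U_{2^{-j}}-U_{2^{1-j}}\quad(j\ge1)$$
satisfy $0\le\Delta_j\le F_j$ and $\sum_j\Delta_j=U_0$.

**Proposition 7** (Boundary terms). *Suppose $\sigma\ge c_0$ and $\operatorname{Var}Z\ge c_0n$, and put $\delta=n^{-1/2}\mathbb Ee^{-t(Z-\gamma)}$. The following hold with constants depending only on $\mathscr W$ and $c_0$.*

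*(a) $\langle F_j(\Pi\bar\Pi)^{3/4}\rangle\le Km_j\delta$ and $\langle F_j\bar\Pi\rangle\le Km_j\delta/(t+n^{-1/2})$.*

*(b) Suppose that $\sigma$ commutes with every $W_x$, or that $P(x_0)\|[W_{x_0}^{1-t},\sigma]\|_2\ge c_0$ for some $x_0$. Then $\langle\Delta_j(\Pi\bar\Pi)^{3/4}\rangle\le K2^{-j/4}m_j\delta$.*

Now choose $s=s(R)$, $P=P_s$, $\sigma=\sigma_s$ and $\gamma=n(R-E)$. Since $E_0(s)=E+sR$,
$$\mathbb E\rho^{1-t}=\tau_{s,P}^{\otimes n}=e^{-nR}G^{1-t},\qquad\mathbb Ee^{-t(Z-\gamma)}=e^{-nR}\operatorname{Tr}G=e^{-nE}.\tag{3.2}$$
Thus $\delta$ in Proposition 7 agrees with (2.2). By Proposition 1, if $R_0$ is close to $C$, then $t\le\frac1{20}$, $t+n^{-1/2}\asymp\eta$, and Proposition 7 applies with a fixed $c_0$. Its part (b) applies when the channel is regular.

**Proposition 8** (Collision term). *With these choices, let $\kappa$ be as in Theorem 3. Suppose $0\le\Delta\le F_j$ and $\langle\Delta(\Pi\bar\Pi)^{3/4}\rangle\le K\beta m_j\delta$, where $0<\beta\le1$. Then*
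$$\|\mathbb E\Delta\|_\Pi^2\le K\beta^{2/3}m_j^2\,\delta\,n^{-\kappa/2}e^{-nR}.$$

Propositions 7 and 8 are proved in Appendix C.

Take $M=\lceil n^{\kappa/2}e^{nR}\rceil$ in (3.1). By (3.2), $\gamma/n=(-\Lambda(t)-E)/t\le\zeta$, where $\zeta$ is defined with $t_0=\frac1{20}$. Proposition 2 therefore gives
$$\mathbb EH(\rho,G)\le\Pr\{Z\le\gamma\}+\mathbb E[e^{\gamma-Z};Z>\gamma]\le q+K\delta.$$

For a general channel, choose $\theta=2^{-j}\in(\eta/2,\eta]$. Then $m_j\le K\log(1/\eta)$, because $t\le K\eta$. Proposition 7(a) bounds the second and third terms of (3.1) by $Km_j\delta$. Proposition 8, with $\Delta=U_\theta$ and $\beta=1$, bounds the fourth by $Km_j^2\delta$.

For a regular channel, choose $\theta=0$. Propositions 7(b) and 8 give
$$\langle U_0\Pi\bar\Pi\rangle\le K\delta\sum_j2^{-j/4}m_j,\qquad\sqrt{M-1}\,\|\mathbb EU_0\|_\Pi\le K\sqrt\delta\sum_j2^{-j/12}m_j.$$
Both series are bounded uniformly in $t\le\frac1{20}$. Since $\delta\asymp\eta q$, the theorem follows. ∎

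### 3.2. Proof of Converse: Theorem 4

We construct a weighted net of reference states, match each codeword to a point of the net, and apply (2.1).

**The net.** Let $\mathcal A$ be the affine space of Hermitian operators of unit trace. If $\kappa=0$, keep only those commuting with the operator $L$ of the singular channel. In both cases $\mathcal A$ contains every $W_x$ and every $\sigma_s$.

Let $\mathcal B_\varrho\subset\mathcal A$ be the closed Hilbert–Schmidt ball of radius $\varrho$ about $\sigma^\star$. Fix $\varrho\le\frac12$ so small that, on $\mathcal B_{2\varrho}$,
$$\sigma\ge\sigma^\star/2,\qquad|V(W_x\|\sigma)-V(W_x\|\sigma^\star)|\le V/4\quad\text{for all }x.$$
If $\kappa=0$, we also require that $\log L-\log\sigma$ have variance at least $c$ in the state $\sigma$. This is possible because $V$ would vanish if $\log L-\log\sigma^\star$ were scalar.

By Proposition 1, we may shrink $s_0\le\frac1{20}$ so that, for $s,s'\le s_0$,
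$$\sigma_s\in\mathcal B_\varrho,\qquad E_0''(s)\le-V/2,\qquad\|\sigma_s-\sigma_{s'}\|_2^2\le\frac{V(s-s')^2}{4s_0}.\tag{3.3}$$
Put $t_0=s_0/(1+s_0)$ and $s=s(R)$. Let $\mathcal N$ consist of the points of $\mathcal B_{2\varrho}$ on a cubic lattice of spacing $n^{-1/2}$ through $\sigma_s$. For $\sigma\in\mathcal N$, set
$$\gamma_\sigma=n\big(R-E-\|\sigma-\sigma_s\|_2^2\big)+K_0,$$
with a constant $K_0$ fixed below. As in [18], the Gaussian weights are summable:
$$\sum_{\sigma\in\mathcal N}e^{\gamma_\sigma}\le Ke^{n(R-E)}.\tag{3.4}$$

We claim that for every $x^n$ there is $\sigma\in\mathcal N$ such that the Nussbaum–Szkoła variable of $(W_{x^n},\sigma^{\otimes n})$ satisfies
$$\mathbb E\big(1-e^{(Z-\gamma_\sigma)/2}\big)_+\ge q-K\delta.\tag{3.5}$$
Let $T$ be the type of $x^n$. We distinguish two cases.

**Bad types: $V(\mathscr W\|\sigma^\star|T)\le V/2$.** These distributions form a compact set disjoint from $\mathscr P^\star$, so $g:=C-I(T)\ge c$. Pinsker's inequality gives
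$$\|T\mathscr W-\sigma^\star\|_2^2\le2D(T\mathscr W\|\sigma^\star)\le2g.$$
Put $\vartheta=\varrho/2$ and $\hat\sigma=(1-\vartheta)\sigma^\star+\vartheta T\mathscr W\in\mathcal B_\varrho$. By convexity,
$$D(\mathscr W\|\hat\sigma|T)+\|\hat\sigma-\sigma^\star\|_2^2\le C-\vartheta g+2\vartheta^2g\le C-\vartheta g/2.$$
For $R_0$ close to $C$ and $n$ large, the lattice point $\sigma$ nearest to $\hat\sigma$ thus has $\gamma_\sigma\ge\mathbb EZ+cn$. By Chebyshev's inequality, the left side of (3.5) is at least $\frac12\ge q$.

**Good types: $V(\mathscr W\|\sigma^\star|T)>V/2$.** Here Proposition 2 applies uniformly for $\sigma\in\mathcal B_{2\varrho}$. Its threshold is
$$\zeta(\sigma)=\max_{0<t'\le t_0}\{f(t',\sigma)-E/t'\},\qquad f(t',\sigma)=D_{1-t'}(\mathscr W\|\sigma|T).$$
The expression in braces is convex in $\sigma$, by operator concavity of $\sigma^{t'}$. It is concave in $1/t'$, by convexity of $\Lambda$.

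Apply Sion's minimax theorem [22], and for each $t'=s'/(1+s')$ take $\sigma=\sigma_{s'}$. Proposition 1(c) gives
$$\min_{\sigma\in\mathcal B_\varrho}\big\{\zeta(\sigma)+\|\sigma-\sigma_s\|_2^2\big\}\le\sup_{0<s'\le s_0}\Big\{\frac{E_0(s')-E}{s'}-E+\|\sigma_{s'}-\sigma_s\|_2^2\Big\}\le R-E.\tag{3.6}$$
The last step uses (3.3) and its consequence $E_0(s')\le E+s'R-V(s'-s)^2/4$.

We now round a minimizer $\hat\sigma$ of (3.6) to the lattice. Let $\hat t$ attain $\zeta(\hat\sigma)$. At $\hat\sigma$, the function $-\Lambda(t')-t'\zeta(\hat\sigma)-E$ is strongly concave, with interior maximum zero at $\hat t$. Hence
$$f(t',\hat\sigma)-E/t'\le\zeta(\hat\sigma)-c(t'-\hat t)^2.$$
The second derivatives of $f$ are bounded on $[0,t_0]\times\mathcal B_{2\varrho}$, uniformly in $T$. With $\ell$ the differential of $f(\hat t,\cdot)$ at $\hat\sigma$,
$$f(t',\hat\sigma+\xi)\le f(t',\hat\sigma)+\ell(\xi)+K|t'-\hat t|\,\|\xi\|_2+K\|\xi\|_2^2.$$
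Combining the last two bounds and maximizing over $t'$ yields
$$\zeta(\hat\sigma+\xi)\le\zeta(\hat\sigma)+\ell(\xi)+K\|\xi\|_2^2.$$
Write $\hat\sigma$ as a convex combination of the vertices of its lattice cell. The linear terms average to zero, so some vertex $\sigma\in\mathcal N$ satisfies
$$\zeta(\sigma)+\|\sigma-\sigma_s\|_2^2\le R-E+K_0/n,$$
with $K_0$ independent of $T$, $R$ and $n$. Thus $\gamma_\sigma\ge n\zeta(\sigma)$, and Proposition 2(b) proves (3.5).

**Completion.** If $\kappa=1$, put $G_\sigma=e^{\gamma_\sigma}\sigma^{\otimes n}$. Then $H(W_{x^n},G_\sigma)$ is at least the left side of (3.5).

If $\kappa=0$, we use a non-product reference operator, as is done classically in [21]:
$$G_\sigma=\big(e^{\gamma_\sigma}\sigma^{\otimes n}L^{\otimes n}\big)^{1/2}\,\{L^{\otimes n}\le e^{\gamma_\sigma}\sigma^{\otimes n}\}.$$
An eigenvector of $W_{x^n}$ with eigenvalue $\lambda>0$ is an eigenvector of $L^{\otimes n}$ with the same eigenvalue. Therefore
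$$H(W_{x^n},G_\sigma)=\mathbb E\big[(1+e^{(Z-\gamma_\sigma)/2})^{-1};Z\le\gamma_\sigma\big],$$
which again dominates the left side of (3.5). Let $Z'$ be the sum of $n$ independent outcomes of the observable $\log L-\log\sigma$ in the state $\sigma$. Proposition 2(a) with $t=0$ gives
$$\operatorname{Tr}G_\sigma=e^{\gamma_\sigma}\mathbb E\big[e^{(Z'-\gamma_\sigma)/2};Z'\le\gamma_\sigma\big]\le Ke^{\gamma_\sigma}/\sqrt n.$$

In both cases, (3.4) shows that $G=\sum_\sigma G_\sigma$ satisfies $\operatorname{Tr}G/M\le K\delta$. By (2.1) and (3.5), each message $m$ satisfies
$$\operatorname{Tr}W_{x^n(m)}(1-Q_m)+\operatorname{Tr}GQ_m\ge q-K\delta.$$
Averaging over $m$ shows that the error is at least $q-K\delta\ge(1-K\eta)q$. ∎

## 4. Exact Moderate Deviations for Quantum Hypothesis Testing

Let $\sigma>0$ and $V(\rho\|\sigma)>0$. The Hoeffding exponent is
$$E_{\rm h}(R)=\sup_{s\ge0}s\big(D_{1/(1+s)}(\rho\|\sigma)-R\big).$$
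The next theorem connects the fixed-error result of [4] with the constant-factor, fixed-rate result of [3].

**Theorem 9.** *There is $R_0<D(\rho\|\sigma)$ such that, uniformly for $R_0\le R<D(\rho\|\sigma)$,*
$$\widehat\alpha_{e^{-nR}/\sqrt n}(\rho^{\otimes n}\|\sigma^{\otimes n})=(1+O(\eta))\,\Phi\Big(-\sqrt{2nE_{\rm h}(R)}\Big),$$
*where $\eta$ is evaluated at $E=E_{\rm h}(R)$.*

*Proof.* Let $Z$ be the Nussbaum–Szkoła variable of the $n$-fold pair. For $R$ near $D(\rho\|\sigma)$, the optimizer of $E_{\rm h}(R)$ is small. The definition of $E_{\rm h}$ then says that $\zeta=R-E$ in Proposition 2(b). Let $t$ attain $\zeta$, and put $\gamma=n\zeta$.

Let $\mathcal E(b)$ be the minimum over tests of the type-I error plus $e^{\gamma+b}$ times the type-II error. Proposition 7(b) applies to a one-letter alphabet whether or not $\rho$ and $\sigma$ commute. Together with (2.1) and Propositions 2(a) and 6(b), it gives
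$$\mathcal E(b)=\Pr\{Z\le\gamma+b\}+O(e^{tb}\delta)\qquad\text{for all real }b.$$

*Converse.* A test with type-II error at most $e^{-nR}/\sqrt n=e^{-\gamma}\delta$ has type-I error at least $\mathcal E(0)-\delta\ge q-K\delta$.

*Achievability.* Let $\beta$ be the type-II error of a test attaining $\mathcal E(b)$. Then
$$(1-e^{-1})e^{\gamma+b}\beta\le\mathcal E(b)-\mathcal E(b-1)\le Ke^{tb}\delta.$$
For a large constant $b$ we get $\beta\le e^{-\gamma}\delta$. The type-I error is at most $\mathcal E(b)\le q+K\delta$. ∎

As in Corollary 5, it follows that (1.3) holds for $\widehat\alpha_{\exp\{-n[D(\rho\|\sigma)-a_n]\}}$, with $\kappa=1$ and with $E_{\rm h}$ and $V(\rho\|\sigma)$ in place of $E$ and $V$.

## 5. Conclusion

Near capacity, the single expression $\Phi(-\sqrt{2nE(R)})$, with the appropriate rate shift, describes the optimal error in all three regimes. It is asymptotically exact throughout the medium error regime.

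Three questions remain open.

1. We do not know whether $R_0$ can be lowered to the critical rate.
2. For channels that are neither singular nor nonsingular, our bounds differ by $n^{s_n/2}$. This matters only when $a_n\log n\not\to0$.
3. We do not know whether regularity is needed for the relative error $O(\eta)$.

## Appendix A. Properties of the Exponent and Tail Estimates

### A.1. Proof of Proposition 1

Put $I_s(P)=E_0(s,P)/s$. Hölder's inequality gives the Sibson identity
$$I_s(P)=\min_\sigma\Big\{-\frac1t\log\sum_xP(x)\operatorname{Tr}W_x^{1-t}\sigma^t\Big\},$$
with minimizer $\sigma_{s,P}$. Hence $I_s(P)$ is non-increasing in $s$ and at most $I(P)$.

Because $\sigma^\star>0$, the functions $I_s(P)$ and $\sigma_{s,P}$ are real-analytic near $\{0\}\times\mathscr P^\star$. There $\sigma_{s,P}=P\mathscr W+O(s)$, and $P\mathscr W$ minimizes $D(\mathscr W\|\cdot|P)$. Expanding the Sibson identity gives
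$$I_s(P)=I(P)-\tfrac s2\,u(P)+O(s^2),$$
where $u(P)$ is the variance of the Nussbaum–Szkoła variable of $(W_X,P\mathscr W)$ with $X\sim P$. The function $u$ is smooth near $\mathscr P^\star$ and equals $V(\mathscr W\|\sigma^\star|P)$ on it.

Write
$$g(P):=C-I(P)=\sum_xP(x)\big(C-D(W_x\|\sigma^\star)\big)+D(P\mathscr W\|\sigma^\star).$$
Both terms are non-negative. Thus $\mathscr P^\star$ is the polytope on which the first term vanishes and $P\mathscr W=\sigma^\star$. Hoffman's theorem [23] bounds the distance to a nonempty polyhedron by a constant times the violation of its linear constraints. With Pinsker's inequality, it gives $\operatorname{dist}(P,\mathscr P^\star)\le K\sqrt{g(P)}$. Hence, near $\mathscr P^\star$,
$$I_s(P)\le C-\tfrac s2V-g(P)+Ks\sqrt{g(P)}+Ks^2.$$

For small $s$, every maximizer of $I_s$ lies near $\mathscr P^\star$, since $I_s\le I$. Comparison with a member of $\mathscr P_V$ shows that every maximizer has $g=O(s^2)$ and $u\le V+O(s)$. Consequently, for any choice of maximizers,
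$$E_0(s)=Cs-\tfrac12Vs^2+O(s^3),\qquad\sigma_s=\sigma^\star+O(s).\tag{A.1}$$

We use two facts about the o-minimal structure $\mathbb R_{\rm an}$ of globally subanalytic sets [24]. First, a definable family of nonempty sets has a definable selection. Second, a bounded definable function of $s>0$ is given near zero by a convergent power series in $s^{1/p}$, for some integer $p\ge1$.

Restrict $I_s(P)$ to a compact semialgebraic neighborhood of $\{0\}\times\mathscr P^\star$ on which it is analytic. The sets of maximizers are then definable. We can therefore choose $P_s$ so that $P_s$, $\sigma_s$ and $E_0(s)$ all have such expansions. In particular $P_s$ converges, and its limit lies in $\mathscr P_V$. Termwise differentiation and (A.1) prove (a) and (b).

For (c), put $\tau=\tau_{s,P_s}$. First-order optimality of $P_s$ gives $\operatorname{Tr}W_x^{1-t}\tau^s\ge\operatorname{Tr}\tau^{1+s}$. Equivalently, $\operatorname{Tr}W_x^{1-t}\sigma_s^t\ge e^{-(1-t)E_0(s)}$, which is the claim.

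For (d), if $R>E_0(s_0)/s_0$, monotonicity of $I_s$ gives $E_0(s)-sR<0$ for $s\ge s_0$. The remaining assertions follow from (b). ∎

### A.2. Proof of Proposition 2

We use the standard combination of exponential tilting and the Berry–Esseen theorem (see, e.g., [12]). Tilt the law of $Z$ by $e^{-tZ}$. The summands remain independent, and their individual densities change by bounded factors. Hence $\Lambda''\asymp1$ and $|\Lambda'''|\le K$.

By the Berry–Esseen theorem, the tilted distribution function is within $K/\sqrt n$ of the Gaussian one with the same mean and variance. Unit intervals therefore have tilted probability at most $K/\sqrt n$. Undoing the tilt proves (a).

In (b), the maximizer solves
$$E=t\Lambda'(t)-\Lambda(t)=\int_0^tv\Lambda''(v)\,dv=\tfrac12t^2\Lambda''(t)(1+O(t)).$$
So $t\asymp\sqrt E$, and the tilted mean of $Z$ is $n\zeta$. The function $z\mapsto e^{tz}\mathbf 1\{z\le0\}$ has total variation two. Thus
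$$\Pr\{Z\le n\zeta\}=e^{-nE}\Big[\Psi\big(t\sqrt{n\Lambda''(t)}\big)+O(n^{-1/2})\Big],\qquad\Psi(y)=e^{y^2/2}\Phi(-y).$$
Since $|\Psi'(y)|\le K(1+y)^{-2}$ for $y\ge0$, replacing the argument of $\Psi$ by $\sqrt{2nE}$ costs $O(n^{-1/2})$. This proves the first estimate. The second follows because (a) gives $\mathbb E[e^{(Z-n\zeta)/2};Z\le n\zeta]\le K\delta$. ∎

## Appendix B. A One-Shot Bound: Proof of Proposition 6

**Step 1: a Bonferroni-type inequality.** For equiprobable states $\rho_1,\dots,\rho_M$, duality [25] gives the optimal error $\bar\epsilon$ as
$$M(1-\bar\epsilon)=\inf\{\operatorname{Tr}\Omega:\ \Omega>0,\ \Omega\ge\rho_m\text{ for all }m\}.$$
Fix a feasible $\Omega$ and $r>0$. Let $w_m\ge0$ be supported on the support of $\rho_m$, and put $S_m=\rho_m/r$. Since $\rho_m^{1/2}\Omega^{-1}\rho_m^{1/2}\le1$, we have $r\operatorname{Tr}w_m\Omega^{-1}\le\operatorname{Tr}w_mS_m^{-1}$.

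Set $T=\Pi^{1/2}(\sum_mw_m)\Pi^{1/2}$ and $A=1-r\Pi^{-1/2}\Omega^{-1}\Pi^{-1/2}$. Then
$$2\sum_m\operatorname{Tr}w_m(\Pi-S_m^{-1})-\operatorname{Tr}T^2\le2\operatorname{Tr}TA-\operatorname{Tr}T^2\le\operatorname{Tr}A_+^2\le\operatorname{Tr}(1-r\Omega^{-1})_+^2.$$
The last step holds because $\Pi^{-1/2}\Omega^{-1}\Pi^{-1/2}$ has the same spectrum as $\Omega^{-1/2}\Pi^{-1}\Omega^{-1/2}\ge\Omega^{-1}$. The right side integrates over $r$ to $\frac13\operatorname{Tr}\Omega$.

Now draw the codewords independently, and let $w_m$ depend only on $\rho_m$ and $r$. We obtain
$$1-\mathbb E\bar\epsilon\ge3\big\langle2w(\Pi-S^{-1})-(w\Pi)^2\big\rangle-3(M-1)\|\mathbb Ew\|_\Pi^2.\tag{B.1}$$

**Step 2: the choice of $w$.** On the support of $\rho$, define
$$B=S^{1/2}(\Pi+\theta\bar\Pi)S^{1/2},\qquad N=B+1+S^{-1},\qquad w=S^{1/2}(B-1)_+B^{-2}S^{1/2}.$$
Then $0<B\le S$ and $U_\theta=S^{1/2}N^{-1}S^{1/2}$. The scalar bound $(y-1)_+y^{-2}\le(y+1+y^{-1})^{-1}$ and $B^{-1}\ge S^{-1}$ give $w\le U_\theta$.

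Replacing $\Pi$ by $\Pi+\theta\bar\Pi$ can only increase $\operatorname{Tr}(w\Pi)^2$. Therefore
$$\operatorname{Tr}\big[2w(\Pi-S^{-1})-(w\Pi)^2\big]\ge\operatorname{Tr}(1-B^{-1})_+^2-2\theta\operatorname{Tr}U_\theta\bar\Pi.$$
In view of (B.1), part (a) follows once we show, for each $\rho$, that
$$1-3\int_0^\infty\operatorname{Tr}(1-B^{-1})_+^2\,dr\le H(\rho,G)+9\int_0^\infty\operatorname{Tr}U_\theta\Pi\bar\Pi\,dr.\tag{B.2}$$

**Step 3: an identity.** Put $\Gamma=S^{1/2}\Pi\bar\Pi S^{1/2}$ and $\Upsilon(y)=(y-1)_+^3/y^2$. Direct calculation gives
$$\partial_r(rB)=(1-\theta)\Gamma,\qquad\int_0^\infty\operatorname{Tr}\Gamma\,dr=1,\qquad y\Upsilon'(y)-\Upsilon(y)=3(1-y^{-1})_+^2.$$
Hence
$$\frac d{dr}\big[r\operatorname{Tr}\Upsilon(B)\big]=-3\operatorname{Tr}(1-B^{-1})_+^2+(1-\theta)\operatorname{Tr}\Upsilon'(B)\Gamma.$$
The bracket vanishes for $r\ge1$. It tends to $\theta$ as $r\downarrow0$, since $\Upsilon(y)=y+O(1)$. Integrating shows that the left side of (B.2) equals
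$$(1-\theta)\int_0^\infty\operatorname{Tr}\big[(1-\Upsilon'(B))\Gamma\big]\,dr.\tag{B.3}$$

**Step 4: an operator bound.** The function $1-\Upsilon'(y)$ equals $1$ for $y\le1$ and $(3y-2)/y^3$ for $y\ge1$. In both ranges it is at most $(1+y)^{-1}+2(y+1+y^{-1})^{-1}$. Thus
$$1-\Upsilon'(B)\le(1+B)^{-1}+2N^{-1}.$$
On the support of $\rho$, let $P_-=\{S\le1\}$ and $P_+=1-P_-$. For every vector $v$,
$$\|B^{1/2}P_+v\|^2\le2\|B^{1/2}v\|^2+2\|B^{1/2}P_-v\|^2.$$
Hence $B\ge\frac12P_+BP_+-SP_-$, and so
$$1+B\ge1+\tfrac12B\ge(1-\tfrac12S)P_-+\tfrac14P_+NP_+.$$
Invert this block-diagonal bound, using $(1-y/2)^{-1}\le1+y$ for $0\le y\le1$ and $(P_+NP_+)^{-1}\le N^{-1}$. Since also $SP_-\le3(S+1+S^{-1})^{-1}\le3N^{-1}$, we get $(1+B)^{-1}\le P_-+7N^{-1}$. Therefore
$$1-\Upsilon'(B)\le P_-+9N^{-1}.$$
Insert this into (B.3). We have $\operatorname{Tr}N^{-1}\Gamma=\operatorname{Tr}U_\theta\Pi\bar\Pi$ and
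$$\int_0^\infty\operatorname{Tr}P_-\Gamma\,dr=\sum_{i,j}|\langle e_j|v_i\rangle|^2\int_{\lambda_i}^\infty\frac{\lambda_ig_j}{(r+g_j)^2}\,dr=H(\rho,G).$$
This proves (B.2), and hence (a).

**Step 5: part (b).** Let $\theta=0$, so that $B=\rho^{1/2}(G+r)^{-1}\rho^{1/2}$. By Sylvester's law of inertia, $B$ has as many eigenvalues above $y>0$ as $\rho-yG$ has above $yr$. Integrating over $r$ and $y$ gives
$$3\int_0^\infty\operatorname{Tr}(1-B^{-1})_+^2\,dr=\int_1^\infty\frac{6(y-1)}{y^4}\operatorname{Tr}(\rho-yG)_+\,dy\le\operatorname{Tr}(\rho-G)_+.$$
The minimum in (b) equals $1-\operatorname{Tr}(\rho-G)_+$, so (B.2) completes the proof. ∎

## Appendix C. Boundary and Collision Estimates

### C.1. Proof of Proposition 7

**(a)** Expand in the eigenbases of $\rho$ and $G$, and substitute $r=\lambda e^{-v}$ for each eigenvalue $\lambda>0$ of $\rho$. For any function $f\ge0$,
$$\langle F_jf(Y)\rangle=\int_{\mathbb R}\phi_j(v)e^{-tv}\,\mathbb Ef\big(e^{v-(Z-\gamma)}\big)\,dv.$$
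Summing Proposition 2(a) over unit intervals gives
$$\langle F_jf(Y)\rangle\le Km_j\delta\qquad\text{whenever }f(y)\le\min\{y,1/y\}^{1/4}.\tag{C.1}$$
This proves the first claim. For $f(y)=y/(1+y)$, the same summation gives $Km_j\delta/t$, while $f(y)\le y^t$ gives $Km_j\delta\sqrt n$. Together these prove the second claim.

**(b)** Part (a) covers $j=0$, so let $j\ge1$. Differentiating the inverse gives
$$\Delta_j=\int_{2^{-j}}^{2^{1-j}}U_\theta\bar\Pi U_\theta\,d\theta.\tag{C.2}$$

In the commuting case, (C.2) gives $\Delta_j\le2^{-j}F_j\Pi^{-1}$. Together with $\Delta_j\le F_j$, this implies $\Delta_j\le2^{-j/4}F_j\Pi^{-1/4}$. Now apply (C.1) to $\Pi^{1/2}\bar\Pi^{3/4}$.

In the noncommuting case we use a spectral shift, as in [4]. By hypothesis, $\sigma$ has eigenvectors $|a\rangle,|b\rangle$ with eigenvalue ratio $\xi=\mu_a/\mu_b\ge1+c$ and $P(x_0)|\langle b|W_{x_0}^{1-t}|a\rangle|\ge c$. Let
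$$A=\sum_{i:\,X_i=x_0}|a\rangle\langle b|_i,$$
where the subscript indicates the tensor factor.

Consider the i.i.d. c-q state whose single-letter blocks are proportional to $P(x)\sigma^{t/2}W_x^{1-t}\sigma^{t/2}$. In this state $A$ has mean $np$ with $|p|\ge c$. The operator $A_0=A-np$ is a sum of independent, bounded, centered terms. Hence
$$\mathbb E\operatorname{Tr}\big[G^{t/2}\rho^{1-t}G^{t/2}(A_0A_0^\dagger+A_0^\dagger A_0)\big]\le Kn\,\mathbb Ee^{-t(Z-\gamma)}=Kn^{3/2}\delta.\tag{C.3}$$

Put $\Pi'=(1+\xi Y)^{-1}\le\Pi$. Since $GA=\xi AG$, we have $\Pi A=A\Pi'$, and so
$$np(\Pi-\Pi')=A_0\Pi'-\Pi A_0.$$
Also $\Pi-\Pi'\ge(1-\xi^{-1})\Pi\bar\Pi$. With $\widetilde\Delta=Y^{t/2}\Delta_jY^{t/2}$, the Cauchy–Schwarz inequality gives
$$\langle\widetilde\Delta\Pi\bar\Pi\rangle\le\frac Kn\langle\widetilde\Delta\Pi^2\rangle^{1/2}\big\langle\widetilde\Delta(A_0A_0^\dagger+A_0^\dagger A_0)\big\rangle^{1/2}.$$

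For the first factor, use $Y^t\Pi\le1$, $U_\theta\Pi U_\theta\le U_\theta$, (C.2) and part (a):
$$\langle\widetilde\Delta\Pi^2\rangle\le\langle\Delta_j\Pi\rangle\le2^{-j}\langle F_j\bar\Pi\rangle\le K2^{-j}m_j\delta\sqrt n.$$
For the second, $\Delta_j\le F_j$ gives $\int_0^\infty\widetilde\Delta\,dr\le\|\phi_j\|_1G^{t/2}\rho^{1-t}G^{t/2}$, so (C.3) applies. Thus
$$\langle\Delta_jY^t\Pi\bar\Pi\rangle\le K2^{-j/2}m_j\delta.$$
Finally, Cauchy–Schwarz and (C.1) give
$$\langle\Delta_j(\Pi\bar\Pi)^{3/4}\rangle\le\langle\Delta_jY^t\Pi\bar\Pi\rangle^{1/2}\big\langle F_jY^{-t}(\Pi\bar\Pi)^{1/2}\big\rangle^{1/2}\le K2^{-j/4}m_j\delta.\qquad∎$$

### C.2. Proof of Proposition 8

For a bounded real function $\phi$, put $J[\phi]=\mathbb E[S^{1-t}\phi(\log S)]$. By (3.2), $J[\phi]\le\|\phi\|_\infty e^{-nR}Y^{1-t}$. Since $Y^{1-t}\Pi^2\le(\Pi\bar\Pi)^{3/4}$,
$$(\mathbb E\Delta,J[\phi])\le K\|\phi\|_\infty\,\beta m_j\delta\,e^{-nR}.\tag{C.4}$$
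As $\mathbb E\Delta\le J[\phi_j]$, this settles the case $\kappa=0$. Assume from now on that the channel is nonsingular.

**Step 1: decay of a characteristic function.** Let $\tau=\tau_{s,P_s}$. As $e^l$ ranges over the nonzero eigenvalues of the output states, the operators
$$N_l=\tau^{-1/2}\sum_xP_s(x)e^{(1-t)l}\{W_x=e^l\}\,\tau^{-1/2}$$
form a POVM. Put $\widehat N(\omega)=\sum_le^{i\omega l}N_l$ and $A=\sum_llN_l$. Taylor expansion gives, uniformly in small $s$,
$$\|\sigma^{1/4}\widehat N(\omega)\sigma^{1/4}\|_2^2=1-V^{\rm r}\omega^2+O(|\omega|^3),$$
where
$$V^{\rm r}=\sum_l\operatorname{Tr}\big[\sigma(l-A)N_l(l-A)\big]+\tfrac12\|[\sigma^{1/2},A]\|_2^2.$$

Suppose $V^{\rm r}=0$ at $s=0$. Then $(l-A)N_l=0$ for every $l$, and $A$ commutes with $\tau=\sigma^\star$. Hence $(l-A)\{W_x=e^l\}=0$ on the support of $P_0$. This says $W_x=e^AW_x^0$ there, contradicting nonsingularity. By continuity, there is $\omega_0>0$ such that, for all small $s$,
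$$\|\sigma^{1/4}\widehat N(\omega)\sigma^{1/4}\|_2\le e^{-c\omega^2}\qquad(|\omega|\le\omega_0).\tag{C.5}$$

**Step 2: a Fourier bound.** Let $\phi(v)=\int_{-\omega_0}^{\omega_0}\hat\phi(\omega)e^{i\omega v}d\omega$ be real. By (3.2),
$$J[\phi]=e^{-nR}\,Y^{(1-t)/2}\Big(\int\hat\phi(\omega)r^{-i\omega}\widehat N(\omega)^{\otimes n}d\omega\Big)Y^{(1-t)/2}.$$
Compute $\|J[\phi]\|_\Pi^2$ entrywise in an eigenbasis of $G$. In the entry with eigenvalues $g,g'$, substitute $y=\sqrt{gg'}/r$ and use $(1+g/r)(1+g'/r)\ge(1+y)^2$. This gives
$$\|J[\phi]\|_\Pi^2\le e^{-2nR}\int_0^\infty\frac{y^{-2t}}{(1+y)^2}\Big\|\int\hat\phi(\omega)y^{i\omega}G^{\frac14-\frac{i\omega}2}\widehat N(\omega)^{\otimes n}G^{\frac14-\frac{i\omega}2}d\omega\Big\|_2^2dy.$$
The triangle inequality, unitary invariance and (C.5) yield
$$\|J[\phi]\|_\Pi\le Ke^{-n(R+E)/2}\int|\hat\phi(\omega)|e^{-cn\omega^2}d\omega.\tag{C.6}$$

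**Step 3: smoothing.** Fix a Fejér kernel $k$, a probability density whose Fourier transform is supported in $[-\omega_0,\omega_0]$. Since $\log\phi_j$ is $2$-Lipschitz, the function $\phi=K\,\phi_j*k$ dominates $\phi_j$ for a suitable $K$. Also $\|\phi\|_1\le Km_j$.

For $h>0$, put $\psi(v)=h^{-1}\int_0^h\phi(v-u)\,du$. Then
$$\|\psi\|_\infty\le Km_j/h,\qquad|\hat\phi(\omega)-\hat\psi(\omega)|\le Km_jh|\omega|.$$
Since $0\le\mathbb E\Delta\le J[\phi]$, the norm of $\mathbb E\Delta$ is finite, and
$$\|\mathbb E\Delta\|_\Pi^2\le(\mathbb E\Delta,J[\psi])+\|\mathbb E\Delta\|_\Pi\|J[\phi-\psi]\|_\Pi.$$
Apply (C.4) to $\psi$ and (C.6) to $\phi-\psi$. Solving the quadratic inequality gives
$$\|\mathbb E\Delta\|_\Pi^2\le Km_j^2\delta\,e^{-nR}\Big(\frac\beta h+\frac{h^2}{n^{3/2}}\Big).$$
The choice $h=\beta^{1/3}\sqrt n$ completes the proof. ∎
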